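\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assA}{Assumption $\mathfrak{A}$}
\newtheorem*{assB}{Assumption $\mathfrak{B}$}
\newtheorem*{assC}{Assumption $\mathfrak{C}$}
\setlist[enumerate,1]{label=\roman*),ref=\roman*)}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\newcommand*{\D}{\mathop{}\!\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ME}{\mathbb{E}}
\newcommand{\MP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
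\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hp}{\mathcal{H}^{+}}
\newcommand{\Hpo}{\mathcal{H}^{+}\setminus\{0\}}
\newcommand{\df}{\coloneqq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[A short proof of the affine transform formula]{A short proof of the affine transform formula for an infinite-dimensional stochastic volatility model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cox, Karbach and Khedher: a Hilbert space valued Ornstein--Uhlenbeck process whose covariance is an affine pure-jump process on the positive Hilbert--Schmidt operators is jointly affine with that covariance. The hypotheses are unchanged, and we also prove that the generalised Riccati equations are well posed. The Riccati equations are solved by the Picard--Lindel\"of theorem and two scalar differential inequalities. The transform formula follows by conditioning on the covariance and differentiating one real function. No semimartingale characteristics, It\^o formula, truncation of jumps, or Yosida or Galerkin approximation are needed.
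\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the \emph{affine property} of the stochastic volatility model $(Y_t,X_t)_{t\geq0}$ of Cox, Karbach and Khedher~\cite{CKK22b}. In that model $X$ is a pure-jump Markov process on the cone $\Hp$ of positive self-adjoint Hilbert--Schmidt operators on a Hilbert space $H$. Its jumps may have state-dependent intensity and infinite variation. The $H$-valued process $Y$ is the mild solution of
\begin{equation}\label{eq:SDE}
\D Y_t=\cA Y_t\D t+X_t^{1/2}\D W^Q_t,\qquad Y_0=y,
\end{equation}
where $\cA$ generates a strongly continuous semigroup and the $Q$-Wiener process $W^Q$ is independent of $X$. The main theorem of~\cite{CKK22b}, Theorem~3.3 there,\footnote{Numbered statements of~\cite{CKK22b} refer to the arXiv version of August 2021.} says that the Fourier--Laplace transform of $(Y_t,X_t)$ is exponentially affine in the initial value, with coefficients that solve generalised Riccati equations. The model describes forward curves in commodity and fixed-income markets. See~\cite{FK24} for its stationary regime and~\cite{HKK25} for option pricing.

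The proof in~\cite{CKK22b} has four stages. First, $X$ is shown to be a Hilbert space valued semimartingale and its characteristics are identified. Second, the Riccati equations are solved by removing the small jumps, applying quasi-monotonicity and the invariance theorems of~\cite{Mar76}, and restoring the small jumps in a monotone limit; this stage relies on several results of~\cite{CKK22a}. Third, $\cA$ is replaced by its Yosida approximation, so that the It\^o formula with jumps applies. Fourth, this approximation is removed from both~\eqref{eq:SDE} and the Riccati equations. More recently, Karbach~\cite{Kar24} treated a related model in which $X$ has an unbounded drift. He obtains the transform formula from a Feynman--Kac identity, which is verified for finite-rank Galerkin approximations and then passed to the limit.

Our \emph{main contribution} is a proof that works directly with the given model. It has three steps.
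\begin{enumerate}
\item We evaluate the Riccati vector field at the positive part $\psi^+$ of the unknown $\psi$. This gives an ordinary differential equation on a whole Hilbert space. Admissibility of the parameters says that $\norm{\psi^-}^2$ cannot increase, so the solution stays in the cone (Proposition~\ref{prop:Riccati}).
\item We compute the Laplace transform of $X_T$ jointly with a weighted time integral of $X$. It suffices to check, from the definition of the generator, that one real function has right derivative zero (Proposition~\ref{prop:FK}).
\item Given $X$, each $\ip{Y_t}{v}_H$ is Gaussian, and its variance is such a weighted time integral. The operator $\cA$ enters only through the weight, and the weight only has to be continuous. Hence the unboundedness of $\cA$ causes no difficulty.
\end{enumerate}
We use no lemma from~\cite{CKK22b}. About $X$ we use only the properties by which it is specified there, namely its generator, a moment bound and c\`adl\`ag paths. In particular, we do not assume the results of~\cite{CKK22a} on the Riccati equations and the Laplace transform of $X$ alone; they reappear as the case $u_1=0$.

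Each step rests on a classical idea. Conditioning on an independent volatility goes back at least to Hull and White~\cite{HW87}. In Hilbert space it was used by Benth, R\"udiger and S\"uss~\cite{BRS18}, who obtained the characteristic function of $Y_t$ for L\'evy-driven $X$. Step~ii) is the duality argument for Markov processes, see~\cite[Section~4.4]{EK86}. Formulas of the same type are known for superprocesses~\cite{Isc86} and for finite-dimensional affine processes~\cite[Section~11]{DFS03}, and the closest one to ours is that of~\cite{Kar24}. Step~i) combines Moreau's decomposition~\cite{Mor62} with the distance-function approach to invariant sets associated with Bony~\cite{Bon69} and Brezis~\cite{Bre70}. What we add is the observation that these arguments apply to the present model without any regularisation, and that together they replace all four stages above.

\subsection{Layout of the article}
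Section~\ref{sec:model} describes the model. In Section~\ref{sec:Riccati} we solve the Riccati equations, and in Section~\ref{sec:transform} we prove the transform formula. Section~\ref{sec:examples} applies the same proof to models with cylindrical noise.

\subsection{Notation}
Let $(H,\ip{\cdot}{\cdot}_H)$ be a separable real Hilbert space. We write $\cL(H)$ for the bounded operators, $\cL_p(H)$ for the Schatten classes, and $\ip{\cdot}{\cdot}$, $\norm{\cdot}$ for the Hilbert--Schmidt inner product and norm. The self-adjoint Hilbert--Schmidt operators form the Hilbert space $\cH$, and the positive ones form the closed self-dual cone $\Hp$. For $a\in H$ put $a^{\otimes2}\df\ip{a}{\cdot}_H\,a\in\Hp$, so that $\ip{z}{a^{\otimes2}}=\ip{za}{a}_H$ for $z\in\cH$. Operators and products are extended to $\I H$ by complex (bi)linearity; thus $(\I a)^{\otimes 2}=-a^{\otimes2}$. Finally, $\chi(\xi)\df\xi\mathbf 1_{\{\norm{\xi}\leq1\}}$.

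By the spectral theorem, every $w\in\cH$ splits as $w=w^+-w^-$ with $w^\pm\in\Hp$ and $\ip{w^+}{w^-}=0$. For $z\in\Hp$ we have
\[
\norm{w-z}^2=\norm{w^+-z}^2+2\ip{w^-}{z}+\norm{w^-}^2 .
\]
So $w\mapsto w^+$ is the nearest-point projection onto $\Hp$. It is therefore $1$-Lipschitz, and $\norm{w^-}=\dist(w,\Hp)$. For $a\in\cH$ we obtain
\[
-2\ip{a}{w^-}-\norm{w^-}^2\leq\norm{a^-}^2\leq\norm{a-w^+}^2,
\]
where the first inequality follows from $-\ip{a}{w^-}\leq\ip{a^-}{w^-}$. With $a=w+h$ this reads
\begin{equation}\label{eq:negpart}
0\leq\norm{(w+h)^-}^2-\norm{w^-}^2+2\ip{w^-}{h}\leq\norm{h}^2 .
\end{equation}
Thus $w\mapsto\frac12\norm{w^-}^2$ is differentiable with gradient $-w^-$.

Let $\mu$ be an $\Hp$-valued Borel measure on $\Hpo$, with total mass $\bar\mu\in\Hp$. For $z\in\cH$ put $\mu_z\df\ip{\mu(\cdot)}{z}$; this is a finite positive measure if $z\in\Hp$. For a bounded Borel function $f$, writing $\mu_z=\mu_{z^+}-\mu_{z^-}$ gives
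\[
\Big|\int f\D\mu_z\Big|\leq\sup|f|\,\ip{\bar\mu}{z^++z^-}\leq\sup|f|\,\norm{\bar\mu}\norm{z}.
\]
Hence the integral $\int f\D\mu\in\cH$, characterised by $\ip{\int f\D\mu}{z}=\int f\D\mu_z$, satisfies
\begin{equation}\label{eq:vectorint}
\Big\|\int f\D\mu\Big\|\leq\norm{\bar\mu}\sup|f| .
\end{equation}
All integrals with respect to $\xi$ are taken over $\Hpo$.

\section{The stochastic volatility model}\label{sec:model}
We recall the model of~\cite[Section~2]{CKK22b}, beginning with its variance process.

\subsection{The affine variance process}
The parameters $(b,B,m,\mu)$ are fixed and \emph{admissible} in the following sense.

\begin{assA}\leavevmode
\begin{enumerate}
\item\label{it:bm} We have $b\in\Hp$, and $m$ is a Borel measure on $\Hpo$ such that $\int\norm{\xi}^2\,m(\D\xi)<\infty$. The weak integral $I_m=\int\chi(\xi)\,m(\D\xi)$ exists in $\cH$, and $b-I_m\in\Hp$.
\item\label{it:Bmu} We have $B\in\cL(\cH)$, and $\mu$ is an $\Hp$-valued Borel measure on $\Hpo$. Whenever $w,z\in\Hp$ and $\ip{w}{z}=0$,
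\[
\int\frac{\ip{\chi(\xi)}{w}}{\norm{\xi}^2}\,\mu_z(\D\xi)\leq\ip{B^*(w)}{z}.
\]
\end{enumerate}
\end{assA}

For $w\in\Hp$ define
\begin{gather*}
k(\xi,w)\df\frac{\E^{-\ip{\xi}{w}}-1+\ip{\chi(\xi)}{w}}{\norm{\xi}^2},\\
F(w)\df\ip{b}{w}-\int k(\xi,w)\norm{\xi}^2\,m(\D\xi),\qquad
R_0(w)\df B^*(w)-\int k(\xi,w)\,\mu(\D\xi).
\end{gather*}

\begin{lemma}\label{lem:FR}
The maps $F$ and $R_0$ are well defined and Lipschitz on bounded subsets of $\Hp$. Moreover $F\geq0$, and for $w,z\in\Hp$,
\begin{align}
\ip{R_0(w)}{z}&\geq0\quad\text{if }\ip{w}{z}=0,\label{eq:inward}\\
\ip{R_0(w)}{w}&\leq\norm{B}_{\cL(\cH)}\norm{w}^2+\norm{\bar\mu}\norm{w}.\label{eq:onesided}
\end{align}
\end{lemma}

\begin{proof}
The gradient of $k(\xi,\cdot)$ at $w\in\Hp$ is $\norm{\xi}^{-2}(\chi(\xi)-\E^{-\ip{\xi}{w}}\xi)$. Its norm is at most $\norm{w}$ if $\norm{\xi}\leq1$, and at most $1$ otherwise. So $k(\xi,\cdot)$ is Lipschitz on bounded subsets of $\Hp$, uniformly in $\xi$, and $k(\xi,0)=0$. The first assertion now follows from~\eqref{eq:vectorint} and the finiteness of $\norm{\xi}^2m(\D\xi)$. Next, since $1-r\leq\E^{-r}\leq1$ for $r\geq0$,
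\[
-1\leq k(\xi,w)\leq\norm{\xi}^{-2}\ip{\chi(\xi)}{w}.
\]
The upper bound gives $F\geq0$ by Assumption~$\mathfrak A$~\ref{it:bm}, and~\eqref{eq:inward} by Assumption~$\mathfrak A$~\ref{it:Bmu}. The lower bound gives~\eqref{eq:onesided}.
\end{proof}

The process $X$ has drift $b+B(z)$ and jump kernel $m(\D\xi)+\norm{\xi}^{-2}\mu_z(\D\xi)$ in the state $z$. On the functions $e_w(z)\df\E^{-\ip{z}{w}}$, $w\in\Hp$, the corresponding L\'evy-type operator is
\begin{equation}\label{eq:generator}
\cG e_w(z)=-\big(F(w)+\ip{z}{R_0(w)}\big)e_w(z),\qquad z\in\Hp.
\end{equation}

\begin{definition}\label{def:X}
A \emph{variance process} with parameters $(b,B,m,\mu)$ is a time-homogeneous Markov process $X$ on $\Hp$ whose transition semigroup $(P_t)_{t\geq0}$ satisfies, for some constants $M,\omega\geq1$ and all $t\geq0$, $w,z\in\Hp$,
\begin{gather}
P_t(\norm{\cdot}^2)(z)\leq M\E^{\omega t}(1+\norm{z}^2),\label{eq:moment}\\
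\lim_{\delta\downarrow0}\frac{P_\delta e_w(z)-e_w(z)}{\delta}=\cG e_w(z),\qquad
P_te_w(z)=e_w(z)+\int_0^tP_r\cG e_w(z)\D r.\label{eq:weakgen}
\end{gather}
\end{definition}

Condition~\eqref{eq:weakgen} spells out that $\cG$ is the weak generator of $X$ on the functions $e_w$. The process in~\cite{CKK22b} is specified by~\eqref{eq:moment}, \eqref{eq:weakgen} and a similar condition on linear functions, which we do not need. Such processes exist for all admissible parameters by~\cite[Theorem~2.8]{CKK22a}. As in~\cite{CKK22b}, we make the following assumption; see~\cite{Kar26} for a construction of c\`adl\`ag versions.

\begin{assB}
The paths of $X$ are c\`adl\`ag.
\end{assB}

\subsection{The joint model}
Let $X$ be a variance process with $X_0=x\in\Hp$ on a filtered probability space $(\Omega^1,\cF^1,(\cF^1_t)_{t\geq0},\MP^1)$. Let $Q\in\cL_1(H)$ be positive and self-adjoint, and let $W^Q$ be a $Q$-Wiener process on a second such space $\Omega^2$. We work on the product of the two, with probability $\MP$ and expectation $\ME$. Let $\cA$ generate a strongly continuous semigroup $(S(t))_{t\geq0}$ on $H$, and let $y\in H$. The mild solution of~\eqref{eq:SDE} is
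\begin{equation}\label{eq:Y}
Y_t\df S(t)y+\int_0^tS(t-s)X_s^{1/2}\D W^Q_s,\qquad t\geq0.
\end{equation}
The It\^o integral exists (see~\cite[Chapter~4]{DZ92}): the process $X^{1/2}$ is adapted and c\`adl\`ag in $\cL(H)$, we have $\norm{X_s^{1/2}Q^{1/2}}^2\leq\norm{Q}_{\cL_1(H)}\norm{X_s}$, and~\eqref{eq:moment} holds. We call $(Y,X)$ the \emph{joint model}. The last hypothesis of~\cite{CKK22b} is the following.

\begin{assC}
For some positive self-adjoint $D\in\cL(H)$, the identity $X_t^{1/2}QX_t^{1/2}=D^{1/2}X_tD^{1/2}$ holds at all times $t\geq0$.
\end{assC}

\section{The joint model is affine}\label{sec:affine}
We first solve the Riccati equations and then prove the transform formula.

\subsection{The generalised Riccati equations}\label{sec:Riccati}
Fix a positive self-adjoint $D\in\cL(H)$ and put $R(h,w)\df R_0(w)-\frac12(D^{1/2}h)^{\otimes2}$ for $h\in\I H$, $w\in\Hp$. For $u=(u_1,u_2)\in\I H\times\Hp$ the \emph{generalised Riccati equations} are
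\begin{subequations}\label{eq:Ric}
\begin{align}
\partial_t\Phi(t,u)&=F(\psi_2(t,u)),&\Phi(0,u)&=0,\label{eq:RicPhi}\\
\psi_1(t,u)&=u_1+\cA^*\int_0^t\psi_1(s,u)\D s,\label{eq:Ric1}\\
\partial_t\psi_2(t,u)&=R(\psi_1(t,u),\psi_2(t,u)),&\psi_2(0,u)&=u_2.\label{eq:Ric2}
\end{align}
\end{subequations}

\begin{definition}
A \emph{mild solution} on $[0,T]$ consists of functions
\[
\Phi(\cdot,u)\in C^1([0,T];[0,\infty)),\quad\psi_1(\cdot,u)\in C([0,T];\I H),\quad\psi_2(\cdot,u)\in C^1([0,T];\Hp)
\]
that satisfy~\eqref{eq:Ric} on $[0,T]$.
\end{definition}

\begin{proposition}\label{prop:Riccati}
Under Assumption~$\mathfrak A$, the system~\eqref{eq:Ric} has exactly one mild solution on $[0,T]$, for every $T\geq0$ and $u\in\I H\times\Hp$.
\end{proposition}

\begin{proof}
Write $u_1=\I v$ with $v\in H$. The operator $\cA^*$ generates the strongly continuous semigroup $(S^*(t))_{t\geq0}$, see~\cite[Corollary~1.10.6]{Paz83}. The only continuous solution of~\eqref{eq:Ric1} is therefore the orbit $\psi_1(t,u)=\I S^*(t)v$, see~\cite[Proposition~II.6.4]{EN00}. Equation~\eqref{eq:Ric2} for $\psi=\psi_2(\cdot,u)$ becomes
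\begin{equation}\label{eq:forced}
\psi'=R_0(\psi)+g,\qquad\psi(0)=u_2,
\end{equation}
with the continuous $\Hp$-valued forcing term
\begin{equation}\label{eq:g}
g(t)\df\tfrac12\big(D^{1/2}S^*(t)v\big)^{\otimes2},\qquad t\geq0.
\end{equation}
Consider instead the equation
\begin{equation}\label{eq:extended}
\psi'=R_0(\psi^+)+g,\qquad\psi(0)=u_2,
\end{equation}
on the whole of $\cH$. By Lemma~\ref{lem:FR}, the map $w\mapsto R_0(w^+)$ is Lipschitz on bounded sets. By the Picard--Lindel\"of theorem (e.g.\ \cite[Theorem~6.1.4]{Paz83} with zero generator), \eqref{eq:extended} has a unique maximal $C^1$ solution on some interval $[0,t_{\max})$, and $t_{\max}<\infty$ is possible only if this solution is unbounded.

Since $\ip{\psi^+}{\psi^-}=0$, we obtain from~\eqref{eq:negpart} and~\eqref{eq:inward} that
\[
\frac{\D}{\D t}\,\frac12\norm{\psi^-}^2=-\ip{R_0(\psi^+)}{\psi^-}-\ip{g}{\psi^-}\leq0 .
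\]
As $\psi^-(0)=0$, the solution stays in $\Hp$ and solves~\eqref{eq:forced}. Now~\eqref{eq:onesided} gives
\[
\frac{\D}{\D t}\,\frac12\norm{\psi}^2\leq\norm{B}_{\cL(\cH)}\norm{\psi}^2+\big(\norm{\bar\mu}+\norm{g}\big)\norm{\psi},
\]
so $t_{\max}=\infty$ by Gronwall's lemma. Every $\Hp$-valued solution of~\eqref{eq:forced} solves~\eqref{eq:extended}, which proves uniqueness. Finally, \eqref{eq:RicPhi} determines $\Phi(t,u)=\int_0^tF(\psi(s))\D s$, and this function is $C^1$ and non-negative by Lemma~\ref{lem:FR}.
\end{proof}

\subsection{The affine transform formula}\label{sec:transform}
We can now state the main theorem of~\cite{CKK22b}.\footnote{The statement in~\cite{CKK22b} has $u_2\in\cH$. This is a misprint: mild solutions are $\Hp$-valued by definition, and the proof given there takes $u_2\in\Hp$.}

\begin{theorem}\label{thm:main}
Let $(Y,X)$ be the joint model and suppose that Assumptions~$\mathfrak A$, $\mathfrak B$ and~$\mathfrak C$ hold. Let $u=(u_1,u_2)\in\I H\times\Hp$, and let $(\Phi,\psi_1,\psi_2)$ be the mild solution of~\eqref{eq:Ric}. Then, for all $t\geq0$,
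\begin{equation}\label{eq:main}
\ME\Big[\E^{\ip{Y_t}{u_1}_H-\ip{X_t}{u_2}}\Big]=\E^{-\Phi(t,u)+\ip{y}{\psi_1(t,u)}_H-\ip{x}{\psi_2(t,u)}} .
\end{equation}
\end{theorem}

The proof uses the following Feynman--Kac formula, which concerns $X$ alone.

\begin{proposition}\label{prop:FK}
Suppose that Assumptions~$\mathfrak A$ and~$\mathfrak B$ hold. Let $g\in C([0,T];\Hp)$, and let $\psi\in C^1([0,T];\Hp)$ solve~\eqref{eq:forced}. Then
\begin{equation}\label{eq:FK}
\ME\Big[\E^{-\ip{X_T}{u_2}-\int_0^T\ip{X_r}{g(T-r)}\D r}\Big]=\E^{-\int_0^TF(\psi(r))\D r-\ip{x}{\psi(T)}} .
\end{equation}
\end{proposition}

\begin{proof}
For $s\in[0,T]$ and $z\in\Hp$ put $w_s\df\psi(T-s)$, $g_s\df g(T-s)$ and
\[
\Gamma_s\df\exp\Big(-\int_s^TF(w_r)\D r-\int_0^s\ip{X_r}{g_r}\D r\Big),\qquad
\Lambda_s(z)\df\Gamma_s\,e_{w_s}(z).
\]
Both take values in $(0,1]$ and depend on $X$ only through $(X_r)_{r\leq s}$. Let $\varphi(s)\df\ME[\Lambda_s(X_s)]$. The left-hand side of~\eqref{eq:FK} is $\varphi(T)$ and the right-hand side is $\varphi(0)$. It thus suffices to show that $\varphi$ is Lipschitz with right derivative zero.

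Along each path of $X$, the function $r\mapsto\Lambda_r(z)$ is Lipschitz. By~\eqref{eq:forced} and~\eqref{eq:generator}, its right derivative is
\begin{equation}\label{eq:Lambdadot}
\begin{aligned}
\dot\Lambda_r(z)&=\Lambda_r(z)\big(F(w_r)-\ip{X_r}{g_r}+\ip{z}{R_0(w_r)+g_r}\big)\\
&=-\Gamma_r\,\cG e_{w_r}(z)+\Lambda_r(z)\ip{z-X_r}{g_r}.
\end{aligned}
\end{equation}
Let $0\leq s<t\leq T$. Adding and subtracting $\ME[\Lambda_s(X_t)]$ and using the Markov property at time $s$, we get
\begin{equation}\label{eq:quotient}
\frac{\varphi(t)-\varphi(s)}{t-s}
=\ME\bigg[\Gamma_s\,\frac{(P_{t-s}e_{w_s}-e_{w_s})(X_s)}{t-s}+\frac1{t-s}\int_s^t\dot\Lambda_r(X_t)\D r\bigg].
\end{equation}

Let $C$ denote constants that depend neither on the time points nor on $z$. As $F(w_r)$, $R_0(w_r)$ and $g_r$ are bounded on $[0,T]$, we have
\[
|\cG e_{w_s}(z)|\leq C(1+\norm{z}),\qquad|\dot\Lambda_r(z)|\leq C(1+\norm{z}+\norm{X_r}).
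\]
By~\eqref{eq:moment} and the integral identity in~\eqref{eq:weakgen}, the first term in the bracket in~\eqref{eq:quotient} is bounded in absolute value by $C(1+\norm{X_s})$. Since $\sup_{r\leq T}\ME\norm{X_r}^2<\infty$, the whole bracket is bounded in $L^2(\MP)$, uniformly in $s<t$. Hence $\varphi$ is Lipschitz, and the brackets are uniformly integrable.

Now let $t\downarrow s$. The first term tends to $\Gamma_s\cG e_{w_s}(X_s)$ by~\eqref{eq:weakgen}. The second tends to $\dot\Lambda_s(X_s)$ because $X$ is right-continuous, and $\dot\Lambda_s(X_s)=-\Gamma_s\cG e_{w_s}(X_s)$ by~\eqref{eq:Lambdadot}. The limits cancel, so the right derivative of $\varphi$ at $s$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t>0$, the case $t=0$ being trivial, and write $u_1=\I v$. By~\eqref{eq:Y},
\[
\ip{Y_t}{v}_H=\ip{y}{S^*(t)v}_H+\int_0^t\ip{f_s}{\D W^Q_s}_H,\qquad f_s\df X_s^{1/2}S^*(t-s)v .
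\]
The integrand $f$ depends only on the $\Omega^1$-coordinate. Therefore the integral is conditionally Gaussian:
\begin{equation}\label{eq:gauss}
\ME\Big[\E^{\I\int_0^t\ip{f_s}{\D W^Q_s}_H}\,\Big|\,\cF^1\Big]=\E^{-\frac12\int_0^t\ip{Qf_s}{f_s}_H\D s}.
\end{equation}
Indeed, for the step processes $f_{\lfloor ns\rfloor/n}$ this is the characteristic function of a sum of independent Gaussian variables on $\Omega^2$. These step processes converge to $f$ in $L^2(\Omega^1\times[0,t];H)$, because $f$ is c\`adl\`ag and $\sup_{s\leq t}\ME\norm{f_s}_H^4<\infty$ by~\eqref{eq:moment}. By the It\^o isometry, \eqref{eq:gauss} passes to the limit.

With $g$ as in~\eqref{eq:g}, Assumption~$\mathfrak C$ gives
\[
\tfrac12\ip{Qf_s}{f_s}_H=\tfrac12\ip{X_sD^{1/2}S^*(t-s)v}{D^{1/2}S^*(t-s)v}_H=\ip{X_s}{g(t-s)} .
\]
Conditioning on $\cF^1$ and recalling that $\psi_1(t,u)=\I S^*(t)v$, we find
\[
\ME\Big[\E^{\ip{Y_t}{u_1}_H-\ip{X_t}{u_2}}\Big]
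=\E^{\ip{y}{\psi_1(t,u)}_H}\;\ME\Big[\E^{-\ip{X_t}{u_2}-\int_0^t\ip{X_s}{g(t-s)}\D s}\Big].
\]
Since $\psi_2(\cdot,u)$ solves~\eqref{eq:forced}, Proposition~\ref{prop:FK} with $T=t$ shows that the last expectation equals $\E^{-\Phi(t,u)-\ip{x}{\psi_2(t,u)}}$.
\end{proof}

\section{Examples with cylindrical noise}\label{sec:examples}
Two variants of the model that dispense with Assumption~$\mathfrak C$ are proposed in~\cite[Remarks~2.9 and~2.10]{CKK22b}. The proof above covers both.

\begin{corollary}\label{cor:cyl}
Suppose that Assumptions~$\mathfrak A$ and~$\mathfrak B$ hold. Let $W$ be a cylindrical Brownian motion on $H$, defined on $\Omega^2$, and let $D\in\cL(H)$ be positive and self-adjoint. Let $t\geq0$ be such that
\begin{equation}\label{eq:integrable}
\ME\int_0^t\norm{S(t-s)D^{1/2}X_s^{1/2}}^2\D s<\infty .
\end{equation}
Then~\eqref{eq:main} holds for $Y_t\df S(t)y+\int_0^tS(t-s)D^{1/2}X_s^{1/2}\D W_s$.
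\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, replace $Q$ by the identity and take $f_s=X_s^{1/2}D^{1/2}S^*(t-s)v$. Then $\frac12\norm{f_s}_H^2=\ip{X_s}{g(t-s)}$, and the rest is unchanged.
\end{proof}

In the first variant $D\in\Hp$. Here~\eqref{eq:integrable} holds because $\norm{D^{1/2}X_s^{1/2}}^2=\ip{D}{X_s}$. In the second, $D$ is the identity and the semigroup is smoothing, with $\int_0^t\norm{S(s)}_{\cL_4(H)}^2\D s<\infty$. Here~\eqref{eq:integrable} follows from H\"older's inequality for Schatten norms, which gives
\[
\norm{S(t-s)X_s^{1/2}}^2\leq\norm{S(t-s)}_{\cL_4(H)}^2\norm{X_s}.
\]
The second variant is not pursued in~\cite{CKK22b}, whose method would require approximating the noise as well as $\cA$.

\section{Conclusion}
The affine property of $(Y,X)$ follows from the form~\eqref{eq:generator} of the generator, the inequalities~\eqref{eq:inward} and~\eqref{eq:onesided}, and the independence of $X$ and the noise. Independence is essential for~\eqref{eq:gauss}, so the argument does not cover models with leverage. We also use that $B$ is bounded, and make no claim about the unbounded drifts of~\cite{Kar24}.

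\end{document}
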